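\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\def\fg{\mathfrak{g}}\def\fk{\mathfrak{k}}\def\fp{\mathfrak{p}}
\def\fm{\mathfrak{m}}\def\fv{\mathfrak{v}}\def\ft{\mathfrak{t}}
\def\fa{\mathfrak{a}}\def\fu{\mathfrak{u}}\def\fb{\mathfrak{b}}
\def\fA{\mathfrak{A}}\def\fB{\mathfrak{B}}\def\fJ{\mathfrak{J}}\def\fK{\mathfrak{K}}
\def\cE{\mathcal{E}}\def\cZ{\mathcal{Z}}\def\cS{\mathcal{S}}
\def\cO{\mathcal{O}}\def\cL{\mathcal{L}}

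\begin{document}
\title[Local spectrum and infinite centre]{The local spectrum of the Dirac operator for semisimple Lie groups with infinite centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected simple Lie group with infinite centre and let $M$ be a maximal compact subgroup. We find the eigenvalues and multiplicities of the twisted Dirac operators of $G/M$ at every irreducible unitary representation of $G$. To each twisting we attach a line of tempered representations. The Fourier transform along these lines is a $KK$-equivalence, and it inverts Dirac induction by spectral flow. We also show that the holomorphic discrete series carries the whole $K$-theory of $C^*_r(G)$. A version of these $K$-theoretic results holds for every connected semisimple Lie group. Finally, we determine the Dirac cohomology and prove that the $L^2$-spectrum is $\R$ and is purely absolutely continuous.
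\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group with arbitrary centre, let $M$ be a maximal compact subgroup, and put $\fA=C^*_r(G)$. Chabert, Echterhoff and Nest \cite{CEN} proved that the Dirac operators $D_E$ of $G/M$, twisted by the irreducible spinorial representations $E$ of $M$, form a basis of $K_*(\fA)$. Their theorem does not say which representations of $G$ carry these classes, nor what the spectrum of $D_E$ is at a given representation. For linear groups the first question was answered by Wassermann \cite{Wa} and by Clare, Higson, Song and Tang \cite{CHST}: each generator belongs to its own component of the tempered dual. When the centre is infinite, the discrete series move in continuous families which join such components together. The only group of this kind for which we know of an earlier answer is the universal cover of $\SL_2(\R)$. For that group Brodzki, Niblo, Plymen and Wright \cite{BNPW} computed the local spectra and found a line of representations along which the Dirac operator restricts to the generator of $K_1(C_0(\R))$. In this article we answer the first question for every connected semisimple group, and the second for every simple group with infinite centre.

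Suppose that $G$ is simple with infinite centre, so that its symmetric space is Hermitian, of complex dimension $N$ say. At any irreducible unitary representation, $D_E$ splits into blocks of size at most two. This gives a closed formula for its eigenvalues, valid for a family of metrics and connections which includes the Levi-Civita connection (Theorem \ref{local}). The reduction to such blocks follows the treatment of circle bundles over K\"ahler manifolds by Nicolaescu \cite{Ni} and Savale \cite{Sav}.

The line used in \cite{BNPW} consists of the holomorphic and antiholomorphic discrete series, joined to a ray of principal series. This cannot suffice when $N>1$. The discrete series parameter attached to $E$ now crosses $N$ walls, counted with multiplicity, and any closed set which detects $D_E$ must contain all the discrete series between them (Remark \ref{sharp}). We fold the parameter at every wall and use Schmid's character identity to leave each fold along a continuous series. The result is a $*$-homomorphism
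\[
\fA\longrightarrow\bigoplus_E C_0(\R,\fK),
\]
where $\fK$ denotes the compact operators. It is a $KK$-equivalence, and the spectral flow of $D_E$ along the line indexed by $E'$ is $\pm\delta_{EE'}$.

There is a $KK$-equivalence in the other direction as well. The holomorphic discrete series is open in the tempered dual, and the ideal which it defines carries all of $K_*(\fA)$. By contrast, for finite centre each discrete series representation gives a generator of $K_0$ \cite{La}, but these do not span even for $\SL_2(\R)$. Our main result, Theorem \ref{main}, extends this picture to every connected semisimple group, with families of dimension $\rank\fg-\rank M$ in place of lines. The last section treats the Dirac cohomology and the $L^2$-spectrum.

Unlike \cite{BNPW}, we do not describe the whole algebra $\fA$, and we take from \cite{CEN} the fact that the Dirac classes span its $K$-theory. That fact enters only in Section \ref{K-theory}.

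\section{Representation theory and the Fourier transform}\label{Fourier}

Let $\fg=\fk\oplus\fp$ be a Cartan decomposition with involution $\theta$, and let $K\supset M$ be the analytic subgroup with Lie algebra $\fk$. It contains the centre $Z$ of $G$. Inner products come from a positive multiple of the Killing form. The Casimir element $\Omega$ acts by $\langle\xi,\xi\rangle-|\rho|^2$ in a representation with infinitesimal character $\xi$. The orthogonal complement $\fv$ of $\fm$ in $\fk$ is central in $\fk$, and $K=M\times\exp\fv$.

Fix a Cartan subalgebra $\ft$ of $\fk$, with Weyl group $W_K$, and a system $R_c^+$ of positive roots, with half-sum $\rho_c$. The centraliser of $\ft$ in $\fg$ is a Cartan subalgebra $\ft\oplus\fa$ with $\fa\subset\fp$. Put
\[
d=\dim\fv+\dim\fa=\rank\fg-\rank M .
\]
This has the same parity as $\dim G/M$. We write $\widehat G_r$ for the spectrum of $\fA$, and call a representation tempered if it factors through $\fA$.

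We first recall the Plancherel theorem, due for arbitrary centre to Wolf \cite{Wo} and Herb and Wolf \cite{HW}.

\begin{thm}\label{PT}
We have $L^2(G)=\int^\oplus_{\widehat Z}L^2(G/Z,\chi)\,d\chi$, where $d\chi$ is Haar measure. Each $L^2(G/Z,\chi)$ is a countable sum of direct integrals of families
\[
\Ind_P^G(\sigma\otimes e^{i\nu}),\qquad \nu\in\fa_P^*,
\]
against absolutely continuous measures on $\fa_P^*$. Here $P=G_PA_PN_P$ is a cuspidal parabolic subgroup and $\sigma$ is in the relative discrete series of $G_P$. The induced representation has infinitesimal character $\lambda_\sigma+i\nu$, relative to a Cartan subalgebra $\ft_P\oplus\fa_P$, where $\lambda_\sigma\in i\ft_P^*$ is the Harish-Chandra parameter of $\sigma$. If $P=G$ then $\chi=e^{\lambda_\sigma-\rho}|_Z$.
\end{thm}

The formula for the infinitesimal character also holds when $\sigma$ is a limit of discrete series.

Let $S$ be a spin module for $\fp$, and let $\widetilde K=\widetilde M\times\exp\fv$ be the spin double cover of $K$. Let $\cS$ be the set of irreducible representations $E$ of $\widetilde M$ which do not descend to $M$. If $G$ is simply connected, $\cS$ is identified with $\widehat M$. For $E\in\cS$ with highest weight $\mu_E$, and $n\in i\fv^*$, put
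\[
E_n=E\otimes e^n,\qquad \lambda_{E,n}=\mu_E+\rho_c+n .
\]

The letter $\Psi$ will denote a $\theta$-stable positive system for $\ft\oplus\fa$ compatible with $R_c^+$. Let $\fb$ be its Borel subalgebra and $\fu$ the nilradical of $\fb$. Write $\rho_\fp$ for the half-sum of the weights of $\ft$ in $\fu\cap\fp_\C$, and $P_\Psi$ for the partition function of these weights. Our \emph{parameter space} is the disjoint union of closed convex polyhedra
\[
\cZ=\bigsqcup_{E,\Psi}\cZ_{E,\Psi},\qquad
\cZ_{E,\Psi}=\{\lambda_{E,n}:\langle\lambda_{E,n},\alpha\rangle\ge0\text{ for all }\alpha\in\Psi\}.
\]
Its points are written $(\lambda,\Psi)$. We need the following standard facts.

\begin{thm}\label{KV}
For $(\lambda,\Psi)\in\cZ$, cohomological induction of the character $e^{\lambda-\rho}$ from $\fb$ gives an irreducible unitary representation $\pi(\lambda,\Psi)$ with infinitesimal character $\lambda$.
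\begin{enumerate}[\rm(a)]
\item The $K$-type with highest weight $\tau$ has multiplicity
\[
\sum_{w\in W_K}\sgn(w)\,P_\Psi\bigl(w(\tau+\rho_c)-\lambda-\rho_\fp\bigr).
\]
\item If $Z$ is finite, then $\pi(\lambda,\Psi)\cong\Ind_P^G(\sigma\otimes1)$, where $\fa_P=\fa$ and $\sigma$ is a discrete series or limit of discrete series representation of $G_P$. In particular it is tempered. If also $\fa=0$, the $\pi(\lambda,\Psi)$ with $\lambda$ regular are exactly the discrete series of $G$.
\item Suppose that $Z$ is finite, $\fa=0$, and $\beta$ is a noncompact simple root of $\Psi$ with $\langle\lambda,\beta\rangle=0$. Then
\[
\pi(\lambda,\Psi)\oplus\pi(\lambda,s_\beta\Psi)\cong\Ind_P^G(\sigma\otimes1),
\]
where $\dim\fa_P=1$ and $\sigma$ is a discrete series or limit of discrete series representation of $G_P$.
\end{enumerate}
\end{thm}

For the first assertion and Blattner's formula (a), see \cite[Chapters V, VIII, IX]{KV}; our parameters lie in the weakly good range. Those chapters concern reductive pairs, whose group is compact. They apply here on replacing $\fg$ by $\fg\oplus\R$ and $K$ by the compact group $(K\times\mathbb T)/\{(z,\chi(z)^{-1}):z\in Z\}$, where $\chi=e^{\lambda-\rho}|_Z$. For (b), see \cite[Chapter XI]{KV}, where $G$ need not be linear. Part (c) is Schmid's identity \cite{Sch}. For non-linear $G$ it follows by induction in stages through the Levi subalgebra generated by $\ft$ and the root spaces of $\pm\beta$, together with the transfer theorem of \cite[Chapter XI]{KV}.

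Below, $Q$ denotes a sum, possibly empty, of restrictions to $\ft$ of roots in $\Psi$. Thus $\langle\lambda,Q\rangle\geq0$, and $Q=0$ only for the empty sum.

\begin{lem}\label{types}
Let $(\lambda,\Psi)\in\cZ$ and $\Lambda=\lambda+\rho_\fp-\rho_c$.
\begin{enumerate}[\rm(i)]
\item Every $K$-type of $\pi(\lambda,\Psi)$ has highest weight of the form $\Lambda+Q$, and $\Lambda$ occurs once.
\item Every $\widetilde K$-type of $\pi(\lambda,\Psi)\otimes S$ has highest weight $\mu$ with $\mu+\rho_c=\lambda+Q$. Hence $|\mu+\rho_c|^2\geq|\lambda|^2+|Q|^2$. The type with $Q=0$ has multiplicity $2^{\lfloor\dim\fa/2\rfloor}$.
\end{enumerate}
In particular $\pi(\lambda,\Psi)$ determines $\lambda$.
\end{lem}

\begin{proof}
For dominant $\tau$, the difference $\tau+\rho_c-w(\tau+\rho_c)$ is a sum of elements of $R_c^+$, and it is non-zero if $w\ne1$. The weight $\Lambda$ is dominant because $\lambda-\rho_c$ and $\rho_\fp$ are. So (i) follows from Blattner's formula.

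The weights of $S$ have the form $-\rho_\fp+Q$. A highest weight in a tensor product is a highest weight of the first factor plus a weight of the second. This gives the form of $\mu$, and shows that only the $K$-type $\Lambda$ contributes to $Q=0$. The required multiplicity is therefore that of $\Lambda$ in the product of $S^*$ with the type $\lambda-\rho_c$. As $\Lambda$ is the top weight of this product, it equals the dimension of the $\rho_\fp$-weight space of $S^*$, which is $2^{\lfloor\dim\fa/2\rfloor}$.
\end{proof}

Let $\cL=-\sum X_i^2$, summed over an orthonormal basis of $\fg$. If $\Omega_K$ is the Casimir element of $\fk$, then $\cL=2\Omega_K-\Omega$, and $\cL\geq\Omega_K$ in any unitary representation. We let $\fg$ act on $C_c^\infty(G)$ so that $\pi(Xf)=d\pi(X)\pi(f)$. Then
\begin{equation}\label{elliptic}
\|(1+d\pi(\cL))\,\pi(f)\|\leq\|(1+\cL)f\|_{L^1}.
\end{equation}

\begin{lem}\label{continuity}
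Let $\pi_y$, for $y$ in a metric space, be unitary representations with central and infinitesimal characters on a fixed Hilbert space $H=\bigoplus H_i$. Suppose that each $H_i$ is finite-dimensional and is the $K$-isotypic component of $\pi_y$ of highest weight $\tau_i+n(y)$, with $n(y)\in i\fv^*$ continuous. Suppose also that for $X\in\fg$ the matrix entries of $d\pi_y(X)$ are continuous in $y$. Then $y\mapsto\pi_y(f)$ is a norm-continuous family of compact operators for each $f\in C^*(G)$.
\end{lem}

\begin{proof}
The algebraic sum of the $H_i$ consists of analytic vectors, so it is a common core for the operators $d\pi_y(X)$. They vary continuously on this core, since each $H_i$ is mapped into a fixed finite sum of the $H_j$. Hence $\pi_y(\exp X)$ is strongly continuous in $y$, and so is $\pi_y(f)$ for $f\in C_c^\infty(G)$.

The operator $d\pi_y(\cL)$ is scalar on $H_i$, and the scalar tends to infinity with $i$, locally uniformly in $y$. Apply \eqref{elliptic} to $f$ and to $f^*$. We find that $\pi_y(f)$ is a locally uniform norm limit of its compressions to finite sums of the $H_i$, and these are continuous. The lemma follows by density.
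\end{proof}

The lemma applies, in the compact picture, to the families $\Ind_P^G(\sigma\otimes e^{i\nu})$ with $\sigma$ as in Theorem \ref{KV}(b) or (c). In these families the $K$-types are constant, $\Omega$ decreases by $|\nu|^2$, and $\cL$ increases by $|\nu|^2$. By Lemma \ref{types}, the $K$-types of $\pi(\lambda,\Psi)$ satisfy $|\tau+\rho_c|\geq|\lambda|-|\rho_\fp|$. So \eqref{elliptic} gives
\begin{equation}\label{RL}
\|\pi(f)\|\longrightarrow0\quad\text{as }|\lambda|+|\nu|\to\infty\qquad(f\in C^*(G)),
\end{equation}
uniformly as $\pi$ ranges over these families and over the $\pi(\lambda,\Psi)$, for which we put $\nu=0$.

Say that $G$ is of \emph{infinite type} if each of its simple normal analytic subgroups has infinite centre. Each simple factor is then Hermitian, so $\fa=0$ and $d=\dim\fv$. No noncompact root vanishes on $\fv$. Indeed, otherwise the centre of $\fk$ in that factor would lie in $\fm$, and $M$ would contain an infinite subgroup of the discrete group $Z$. Hence for each $E$ the regular $\lambda_{E,n}$ form finitely many open convex chambers, whose union is dense. A regular $\lambda$ determines $\Psi$, and we then write $\pi(\lambda)$ for $\pi(\lambda,\Psi)$. Let $\cZ_\reg$ be the open subset of $\cZ$ on which $\lambda$ is regular.

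Call $\lambda$ \emph{rational} if it lies in the rational span of the roots. This means that the central character of $\pi(\lambda,\Psi)$ has finite order, so that the representation comes from a quotient of $G$ with finite centre. The subspace $\fm\cap\ft$ is rational, hence so is $\fv$. Rational points are therefore dense in each polyhedron of $\cZ$.

Finally let $\cO\subset\widehat G_r$ consist of the representations whose infinitesimal character $\xi$ satisfies $\mathrm{Re}\langle\xi,\alpha\rangle\neq0$ for every root $\alpha$. This set is open, because the infinitesimal character is continuous on the unitary dual of any Lie group; see \cite[Lemma 3.1.5]{BHY}, where this continuity is also used to construct ideals. If $\fa=0$ and $P\ne G$, then $\ft_P\oplus\fa_P$ has a real root, and such a root is orthogonal to $\lambda_\sigma$. Therefore
\begin{equation}\label{notO}
\text{no constituent of }\Ind_P^G(\sigma\otimes e^{i\nu})\text{ lies in }\cO\qquad(\fa=0,\ P\neq G).
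\end{equation}

We can now identify the part of $\fA$ which belongs to the relative discrete series. The dependence of these representations on their parameter was studied by Herb and Wolf \cite{HW2}. We need continuity up to the walls, and we prove it directly.

\begin{thm}\label{ideal}
Let $G$ be of infinite type.
\begin{enumerate}[\rm(i)]
\item The representations $\pi(\lambda,\Psi)$ define a $*$-homomorphism $\fA\to C_0(\cZ,\fK)$.
\item The map $\lambda\mapsto\pi(\lambda)$ is a bijection from $\cZ_\reg$ onto $\cO$.
\item For each open $U\subset\cZ_\reg$, the set $\{\pi(\lambda):\lambda\in U\}$ is open in $\widehat G_r$. The homomorphism in {\rm(i)} maps the corresponding ideal $\fJ_U$ isomorphically onto $C_0(U,\fK)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Fix $E$ and $\Psi$, and write $\pi_n=\pi(\lambda_{E,n},\Psi)$. Identify the $K$-type $\Lambda$ of $\pi_n$ with a fixed irreducible unitary $M$-module $W$. We claim that for each $u\in U(\fg_\C)$ the compression of $d\pi_n(u)$ to $W$ is a polynomial in $n$.

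Suppose first that $u$ is $K$-invariant. The Harish-Chandra module of $\pi_n$ is obtained by applying a derived Bernstein functor to the Verma module $U(\fg_\C)\otimes_{U(\bar\fb)}\C_{\lambda+\rho}$. As a $K$-module it depends only on the action of $\fk$ on the Verma module, and $u$ acts through the $\fk$-endomorphism which it defines there. The subspace $W$ is the image of the bottom-layer map, which is induced by the inclusion of the $\fk$-submodule generated by $1\otimes1$ \cite[Chapter V]{KV}. The vector $1\otimes1$ spans its weight space. So $u$ acts on it by a scalar $p_u(n)$, which is a polynomial in $n$ by the Poincar\'e--Birkhoff--Witt theorem. Then $u$ acts by $p_u(n)$ on the $\fk$-submodule, and hence on $W$.

For general $u$, and $u'\in U(\fm_\C)$, the compression of $d\pi_n(uu')$ has trace $p_{u''}(n)\dim W$, where $u''$ is the average of $uu'$ over the compact group $\mathrm{Ad}\,K$. Since $U(\fm_\C)$ maps onto $\mathrm{End}\,W$, the claim follows.

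The sections $n\mapsto d\pi_n(u)w$, for $w\in W$, therefore have polynomial inner products. By irreducibility their values span the $K$-finite vectors of each $\pi_n$, so they make the $\pi_n$ into a continuous field. Decomposing $U(\fg_\C)\otimes W$ under $K$ splits this field into isotypic subfields, one for each highest weight $\Lambda+Q$. By Blattner's formula each has constant finite dimension. It is thus an $M$-vector bundle over the convex set $\cZ_{E,\Psi}$, and is trivial. The matrix entries of $d\pi_n(X)$ are continuous in any such trivialisation. Lemma \ref{continuity} and \eqref{RL} now give a homomorphism $C^*(G)\to C_0(\cZ,\fK)$.

For rational $\lambda$, the representation $\pi(\lambda,\Psi)$ is a tempered representation of a quotient of $G$ by a central subgroup. That subgroup is amenable, so the representation is tempered for $G$. As rational points are dense, the homomorphism factors through $\fA$.

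(ii) Let $p:\cZ\to\widehat G_r$ send $(\lambda,\Psi)$ to $\pi(\lambda,\Psi)$. Let $Y\subset\cZ$ be closed. Every irreducible representation of the image of $\fA$ in $C_0(Y,\fK)$ is contained in a point evaluation, and these evaluations are irreducible. So $p(Y)$ is the spectrum of a quotient of $\fA$, and is closed.

Choose a decreasing sequence of finite-index subgroups $Z_m\subset Z$ with trivial intersection. Any compact subset of $G$ embeds in $G/Z_m$ for large $m$. Hence for $f\in C_c(G)$ the reduced norm of $f$ is the supremum of its norms on the spaces $L^2(G/Z_m)$. It follows that the constituents of the representations in Theorem \ref{PT}, for all the groups $G/Z_m$, are dense in $\widehat G_r$. By \eqref{notO}, those lying in $\cO$ are discrete series, and so lie in $p(\cZ)$ by Theorem \ref{KV}(b). Since $\cO$ is open and $p(\cZ)$ is closed, $\cO\subset p(\cZ)$. Clearly $p^{-1}(\cO)=\cZ_\reg$, and $p$ is injective there by Lemma \ref{types}.

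(iii) The set $p(U)=\cO\setminus p(\cZ\setminus U)$ is open. The Fourier transform of an element of $\fJ_U$ vanishes off $U$. The irreducible representations of $\fJ_U$ are the evaluations at points of $U$, and these are pairwise inequivalent. So $\fJ_U$ embeds in $C_0(U,\fK)$, and the embedding is onto by the Stone--Weierstrass theorem for liminal algebras \cite[\S11.1]{Dix}.
\end{proof}

\section{The Dirac operator}\label{Dirac}

Let $S'$ be a spin module for $\fv\oplus\fp$, with Clifford multiplication satisfying $c(X)^2=-|X|^2$. For $E\in\cS$, the Dirac operator of the canonical connection on $G/M$ is
\[
D_E=\sum X_i\otimes c(X_i)\qquad\text{on}\quad\cE_E=(\fA\otimes S'\otimes E^*)^{\widetilde M},
\]
where the sum runs over an orthonormal basis of $\fv\oplus\fp$. It is a regular self-adjoint operator with compact resolvent on this Hilbert $\fA$-module, and it defines a class $[D_E]\in K_d(\fA)$. The class is unchanged by a bounded self-adjoint perturbation (odd, if $d$ is even) and by a change of invariant metric. As in \cite{BNPW}, the \emph{localisation} of $D_E$ at a unitary representation $(\pi,H)$ is the operator given by the same formula on $\Hom_{\widetilde M}(E,H\otimes S')$.

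Suppose that $\pi$ is admissible and has central and infinitesimal characters, as every irreducible unitary representation does. Then
\[
\Hom_{\widetilde M}(E,H\otimes S)=\bigoplus_nV_n,\qquad V_n=\Hom_{\widetilde K}(E_n,H\otimes S),
\]
is an orthogonal sum of finite-dimensional spaces. Let $D_\fp=\sum d\pi(X_i)\otimes c(X_i)$, summed over an orthonormal basis of $\fp$ only. It preserves $V_n$, and by Parthasarathy's formula \cite[\S3.1]{HP} its square on $V_n$ is the scalar
\begin{equation}\label{Parth}
\Delta_n=|\lambda_{E,n}|^2-|\rho|^2-\pi(\Omega).
\end{equation}
In particular $\Delta_n\geq0$ whenever $V_n\ne0$.

Now let $G$ be simple with infinite centre. Then $\fv$ is spanned by a unit vector $X_0$, and we identify $n$ with the real number $n(X_0)/i$. We have $\fp_\C=\fp^+\oplus\fp^-$, where $\mathrm{ad}\,X_0$ acts on $\fp^\pm$ by $\pm i\eta$ for some $\eta>0$. Put $N=\dim\fp^+$. Then
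\[
S=\bigoplus_{j=0}^NS^j,\qquad S^j=\textstyle\bigwedge^j\fp^+\otimes(\det\fp^+)^{-1/2},
\]
and the spin action $s(X_0)$ of $X_0$ on $S^j$ is $i\eta(j-N/2)$. We take $S'=S$, with $c(X_0)=-i(-1)^j$ on $S^j$. Write $V_n=\bigoplus_jV_n^j$ accordingly.

For real $a>0$ and $b$, consider the operator
\[
D^{a,b}_E=D_\fp+a\,X_0\otimes c(X_0)+(a+b/\eta)\,c(X_0)s(X_0).
\]
On $V_n^j$ the operator $d\pi(X_0)$ is $i(n-\eta(j-N/2))$. Hence
\begin{equation}\label{Dab}
D^{a,b}_E=D_\fp+(-1)^jx_j\quad\text{on }V_n^j,\qquad\text{where }x_j=an+b(j-N/2).
\end{equation}
If the metric on $G/M$ is rescaled so that $X_0$ has length $r$, the canonical connection gives $(a,b)=(1/r,-\eta/r)$. By \cite{Bar}, passing to the Levi-Civita connection adds
\[
\tfrac14\bigl(\tfrac2r-r\bigr)\,c(X_0)\sum_{0<k<l}\langle[X_0,X_k],X_l\rangle\,c(X_k)c(X_l)=\bigl(\tfrac1r-\tfrac r2\bigr)\,c(X_0)s(X_0),
\]
which gives $(a,b)=(1/r,-r\eta/2)$. All the operators $D_E^{a,b}$ have class $[D_E]$.

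Clifford multiplication by $\fp^\pm$ changes $j$ by $\pm1$. So $D_\fp=\delta+\delta^*$ on $V_n$, where $\delta$ raises $j$ by one. Comparing degrees in $D_\fp^2=\Delta_n$, we get
\[
\delta^2=0,\qquad \delta\delta^*+\delta^*\delta=\Delta_n .
\]
If $\Delta_n=0$ then $D_\fp$ vanishes on $V_n$, and \eqref{Dab} is diagonal.

If $\Delta_n>0$ then $V_n=\im\delta\oplus\im\delta^*$, and $\Delta_n^{-1/2}\delta$ maps $V_n^j\cap\im\delta^*$ isometrically onto $V_n^{j+1}\cap\im\delta$. The common dimension of these two spaces is therefore
\[
r_j(n)=\sum_{k=0}^j(-1)^{j-k}\dim V_n^k .
\]
For each unit vector $w\in V_n^j\cap\im\delta^*$, the vectors $w$ and $\Delta_n^{-1/2}\delta w$ span an invariant plane. On it $D^{a,b}_E$ has the matrix
\begin{equation}\label{block}
\begin{pmatrix}(-1)^jx_j&\sqrt{\Delta_n}\\ \sqrt{\Delta_n}&(-1)^{j+1}x_{j+1}\end{pmatrix}.
\end{equation}
As $w$ runs through orthonormal bases, these planes decompose $V_n$. Since $x_{j+1}=x_j+b$, we have proved the following.

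\begin{thm}\label{local}
Let $G$ be simple with infinite centre, and let $\pi$ be an admissible unitary representation with central and infinitesimal characters. The localisation of $D_E^{a,b}$ at $\pi$ is the orthogonal sum of its restrictions to the spaces $V_n$. If $\Delta_n=0$, its eigenvalues on $V_n$ are
\[
(-1)^j\bigl(an+b(j-N/2)\bigr),\qquad 0\le j\le N,
\]
with multiplicities $\dim V_n^j$. If $\Delta_n>0$, they are
\[
(-1)^{j+1}\frac b2\pm\sqrt{\Delta_n+\Bigl(an+b\Bigl(j-\frac{N-1}2\Bigr)\Bigr)^2},\qquad0\le j<N,
\]
each with multiplicity $r_j(n)$. Multiplicities add when values coincide.
\end{thm}

The local spectrum thus depends only on the Casimir eigenvalue and the $K$-types of $\pi$. For the representations in Theorem \ref{PT}, the $K$-types are given by Blattner's formula and Frobenius reciprocity.

\begin{rem}\label{SL2}\rm
For the universal cover of $\SL_2(\R)$, take $N=\eta=a=1$ and $b=-1$, and put $\pi(\Omega)=-q$ and $n=m-1/2$. The eigenvalues for $\Delta_n>0$ become $\frac12\pm\sqrt{1/4+q+2m(m-1)}$. These are the eigenvalues of the operator $\mathbb H=-\widehat D$ in \cite[\S3]{BNPW}.
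\end{rem}

We turn to the class $[D_E]$, and show that it is supported near any one point of the discrete series attached to $E$. For a non-empty open convex set $U\subset\R^d$, the group $K_d(C_0(U,\fK))\cong\Z$ is generated by the Bott element. This is represented by Clifford multiplication by $n-n_0$, for any $n_0\in U$.

\begin{thm}\label{support}
Let $G$ be of infinite type, let $E\in\cS$, and let $U$ be a non-empty open convex set of regular parameters $\lambda_{E,n}$. Then, up to sign, $[D_E]$ is the image of the Bott element under the inclusion $C_0(U,\fK)\cong\fJ_U\subset\fA$.
\end{thm}

\begin{proof}
Here $\dim\fp$ is even. Let $\gamma$ be the grading of $S$, and write $S'=S\otimes S_\fv$, with $Y\in\fv$ acting by $\gamma\otimes c(Y)$. Choose a rational point $\lambda_0=\lambda_{E,n_0}$ of $U$, and an orthonormal basis $Y_k$ of $\fv$. Let $s$ be the spin action of $\fk$ on $S$, and put
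\[
D'=D_E+\sum_k\bigl(s(Y_k)-n_0(Y_k)\bigr)\gamma\otimes c(Y_k).
\]
This is a bounded perturbation of $D_E$, so it has the same class. On $V_n\otimes S_\fv$ we have
\[
D'=D_\fp\otimes1+\gamma\otimes\sum_k(n-n_0)(Y_k)\,c(Y_k),\qquad D'^2=\Delta_n+|n-n_0|^2 .
\]

Suppose that $D'$ has a kernel at $\pi\in\widehat G_r$. Then $D_\fp$ vanishes on $V_{n_0}\neq0$. In particular $\pi$ comes from a quotient of $G$ with finite centre. By the theorem of Huang and Pand\v zi\'c \cite[\S3.2]{HP}, a unitary representation whose Dirac kernel contains the type of highest weight $\mu$ has infinitesimal character $\mu+\rho_c$. So $\pi$ has infinitesimal character $\lambda_0$, and lies in $\cO$. By Theorem \ref{ideal}, $\pi=\pi(\lambda)$ for some regular $\lambda$. As $\Delta_{n_0}=0$, Lemma \ref{types}(ii) forces $\lambda=\lambda_0$.

Thus $D'$ has no kernel at any irreducible representation of $\fA/\fJ_U$. Over this quotient, the norm of the compact operator $(1+D'^2)^{-1}$ is attained at an irreducible representation, where it is an eigenvalue. The norm is therefore less than $1$, and the spectrum of $D'$ over $\fA/\fJ_U$ misses an interval $(-\varepsilon,\varepsilon)$.

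Let $h$ be a continuous odd function, positive on $(0,\infty)$ and equal to $1$ on $[\varepsilon,\infty)$. Then $h(D')^2-1$ is a compact operator on the submodule $\cE_E\fJ_U$. So $(\cE_E\fJ_U,h(D'))$ defines an element of $K_d(\fJ_U)$ whose image is $[D_E]$.

By Theorem \ref{ideal}, this element is the family of localisations of $h(D')$ over $U$. At the point $\lambda_{E,n}$, the space $V_n$ is a line on which $D_\fp=0$ and $\gamma=\pm1$, by Lemma \ref{types}(ii). The subfamily formed by the spaces $V_n\otimes S_\fv$ is thus the Bott element, up to sign. On its orthogonal complement, the same lemma bounds $D'^2$ below by the least squared length of a non-zero vector in the root lattice. For small $\varepsilon$ we have $h(D')^2=1$ there, so the complement contributes nothing.
\end{proof}

We can now construct the lines. Let $G$ be simple with infinite centre, fix $E\in\cS$, and write $\lambda(t)=\lambda_{E,t}$ for $t\in\R$. For each root $\beta$ of $\fp^+$ we have
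\[
\langle\lambda(t),\beta\rangle=\langle\lambda(0),\beta\rangle+t\eta,
\]
while $\lambda(t)$ is strictly dominant for $R_c^+$. A small generic translate of the line $\lambda(\R)$ crosses the hyperplanes $\beta^\perp$ one at a time. Number the roots of $\fp^+$ as $\beta_1,\dots,\beta_N$ in this order. The translated line passes through the chambers of the positive systems
\[
\Psi_j=R_c^+\cup\{\beta_1,\dots,\beta_j,-\beta_{j+1},\dots,-\beta_N\},\qquad0\le j\le N.
\]
Consecutive chambers are adjacent, so $\beta_j$ is simple in $\Psi_j$ and $\Psi_{j-1}=s_{\beta_j}\Psi_j$.

Define $t_j$ by $\langle\lambda(t_j),\beta_j\rangle=0$, and put $t_0=-\infty$ and $t_{N+1}=+\infty$. Then $t_1\le\dots\le t_N$, and by Theorem \ref{ideal}(i) we have continuous families of tempered representations
\[
\pi_j(t)=\pi(\lambda(t),\Psi_j),\qquad t_j\le t\le t_{j+1},\quad t\in\R.
\]
For $1\le j\le N$ the point $\lambda(t_j)$ is rational. Applying Theorem \ref{KV}(c) to a quotient of $G$ with finite centre, we obtain a continuous ray of tempered representations
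\[
\varpi_j(\nu)=\Ind_{P_j}^G(\sigma_j\otimes e^{i\nu}),\quad\nu\geq0,\qquad\text{with}\quad\varpi_j(0)=\pi_{j-1}(t_j)\oplus\pi_j(t_j).
\]

Each interval $[t_j,t_{j+1}]$ has one end with odd index and one with even index. Choose a continuous monotone map $u_j$ from $\R$ to this interval which equals the odd end for $y\geq1$ and the even end for $y\le-1$. If an end is infinite, we ask instead that $u_j(y)$ tend to it as $y\to+\infty$ or $y\to-\infty$ respectively. We take $u_N$ strictly monotone on the open half-line where it exceeds $t_N$. Put
\[
\Phi_E(y)=\bigoplus_{j=0}^N\pi_j(u_j(y))\qquad\text{for }|y|\le1 .
\]
For $|y|\geq1$ we use the same sum, with the following replacements, in which $1\le j\le N$.
\begin{itemize}
\item For $y\geq1$ and each odd $j$, the pair $\pi_{j-1}(t_j)\oplus\pi_j(t_j)$ is replaced by $\varpi_j(y-1)$.
\item For $y\le-1$ and each even $j$, this pair is replaced by $\varpi_j(-y-1)$.
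\end{itemize}
The definitions agree at $y=\pm1$. As $y\to\pm\infty$, each summand has either $\nu\to\infty$ or $|t|\to\infty$. By \eqref{RL} we obtain a $*$-homomorphism
\[
\Phi_E:\fA\longrightarrow C_0(\R,\fK).
\]
For $N=1$ this is the line of \cite{BNPW}, with a different parametrisation.

\begin{thm}\label{flow}
Let $G$ be simple with infinite centre, and let $E,E'\in\cS$. The spectral flow of $D_E$ along the line $\Phi_{E'}$, that is, the class
\[
(\Phi_{E'})_*[D_E]\in K_1(C_0(\R,\fK))=\Z,
\]
is $\pm1$ if $E=E'$ and is $0$ otherwise.
\end{thm}

\begin{proof}
Let $U=\{\lambda_{E,t}:t>t_N\}$. By Theorem \ref{support} it is enough to restrict $\Phi_{E'}$ to $\fJ_U$. This ideal is annihilated by the rays $\varpi_j$, by \eqref{notO}. By Theorem \ref{ideal} it is also annihilated by every $\pi(\lambda,\Psi)$ with parameter outside $U$. So the restriction is zero if $E'\neq E$.

If $E'=E$, only the summand $\pi_N(u_N(y))$ survives. The restriction is then the pull-back along a homeomorphism of an open half-line onto $U$, followed by extension by zero and a corner embedding of $\fK$. Each of these is an isomorphism on $K$-theory.
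\end{proof}

To reach all semisimple groups we also need the case of finite centre. For linear groups this case is essentially contained in \cite{Wa,CHST}, but the following argument does not use linearity. Here $\fv=0$ and $d=\dim\fa$; write $\lambda_E=\lambda_{E,0}$. No root vanishes on $\ft$, so a generic element of $i\ft^*$ near $\lambda_E$ defines a system $\Psi$ with $(\lambda_E,\Psi)\in\cZ$. Take $P$ and $\sigma$ as in Theorem \ref{KV}(b). The family $\Ind_P^G(\sigma\otimes e^{i\nu})$ defines a $*$-homomorphism
\[
\Phi_E:\fA\longrightarrow C_0(\fa^*,\fK).
\]

\begin{thm}\label{finite}
Let $G$ have finite centre. Then $(\Phi_{E'})_*[D_E]$ is the Bott element, up to sign, if $E=E'$, and is $0$ otherwise.
\end{thm}

\begin{proof}
Along $\Phi_{E'}$, the localisations $D(\nu)$ of $D_E$ act on a fixed finite-dimensional space $V$. By \eqref{Parth},
\[
D(\nu)^2=|\lambda_E|^2-|\lambda_{E'}|^2+|\nu|^2 .
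\]
If $E\ne E'$ and $V\neq0$, then $|\lambda_E|>|\lambda_{E'}|$ by Lemma \ref{types}(ii). The family is then uniformly invertible, and its class is zero.

If $E=E'$, then $\dim V=2^{\lfloor d/2\rfloor}$ and $D(0)=0$. In the compact picture, $\fg$ acts by operators which are affine in $\nu$. So $D(\nu)$ is linear in $\nu$, with $D(\nu)^2=|\nu|^2$. Thus $V$ is an irreducible Clifford module for $\fa^*$, graded when $d$ is even, and the family is the Bott element up to sign.
\end{proof}

\section{Computing the $K$-theory}\label{K-theory}

We use the Connes--Kasparov isomorphism in the following form \cite{CEN}: the group $K_d(\fA)$ is free abelian on the classes $[D_E]$, $E\in\cS$, and $K_{d+1}(\fA)=0$. All our algebras are separable and of type I. So a $*$-homomorphism between them which is an isomorphism on $K$-theory is a $KK$-equivalence \cite{RS}.

If $G$ is of infinite type, fix $\zeta\in i\fv^*$ orthogonal to no noncompact root. Together with $R_c^+$, the noncompact roots $\beta$ with $\langle\zeta,\beta\rangle>0$ form a positive system. For each $E$, let $U_E$ be the set of $\lambda_{E,n}$ which are strictly dominant for this system. It is open and convex, and it contains $\lambda_{E,t\zeta}$ for large $t$. The representations $\pi(\lambda)$ with $\lambda\in\bigcup_EU_E$ form the holomorphic relative discrete series, for a suitable invariant complex structure on $G/K$. Let $\fJ_{\rm hol}=\bigoplus_E\fJ_{U_E}$ be the corresponding ideal.

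\begin{thm}\label{main}
Let $G$ be any connected semisimple Lie group, let $d=\rank\fg-\rank M$, and put
\[
\fB=\bigoplus_{E\in\cS}C_0(\R^d,\fK).
\]
There is an ideal $\fJ\subset\fA$ and a $*$-homomorphism $\Phi:\fJ\to\fB$, given by the Fourier transform along families of tempered representations, such that both maps in
\[
\fA\hookleftarrow\fJ\xrightarrow{\ \Phi\ }\fB
\]
are $KK$-equivalences. The resulting isomorphism $K_d(\fA)\cong K_d(\fB)$ sends $[D_E]$, up to sign, to the Bott element of the summand indexed by $E$. Moreover:
\begin{enumerate}[\rm(i)]
\item if $G$ is simple, or is simply connected, or has finite centre, one may take $\fJ=\fA$;
\item if $G$ is of infinite type, one may take $\fJ=\fJ_{\rm hol}$, with $\Phi$ an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
The group $K_d(\fB)$ is free on the Bott elements, and $K_{d+1}(\fB)=0$.

Suppose that $G$ has finite centre, or is simple with infinite centre. Put $\Phi=\bigoplus_E\Phi_E$. All parameters which occur in $\Phi_E$ satisfy $|\lambda|\geq|\mu_E+\rho_c|$, so $\Phi$ maps $\fA$ into $\fB$ by \eqref{RL}. By Theorems \ref{flow} and \ref{finite}, it sends the Dirac basis to the Bott basis, up to signs.

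If $G$ is of infinite type, Theorem \ref{ideal} identifies $\fJ_{\rm hol}$ with $\bigoplus_EC_0(U_E,\fK)\cong\fB$. By Theorem \ref{support}, its inclusion in $\fA$ sends the Bott basis to the Dirac basis, up to signs. This proves (ii).

The first assertion of the theorem passes to a product $G_1\times G_2$, with $\fJ=\fJ_1\otimes\fJ_2$ and $\Phi=\Phi_1\otimes\Phi_2$. Indeed $\cS=\cS_1\times\cS_2$ and $d=d_1+d_2$, the Dirac classes and Bott elements are external products up to sign, and a tensor product of $KK$-equivalences is a $KK$-equivalence. A simply connected group is a product of simple groups, so this proves (i).

The assertion also passes to the quotient by a finite central subgroup $F$, which necessarily lies in $M$. The algebra $\fA$ splits into summands indexed by the characters of $F$, and $C^*_r(G/F)$ is the summand for the trivial character. The module $\cE_E$ and the family indexed by $E$ both belong to the character by which $F$ acts on $E\otimes S^*$. This character is trivial exactly when $E$ belongs to the set $\cS$ for $G/F$. So we may restrict both maps to the summands for the trivial character.

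Finally, let $G$ be arbitrary. Let $G_1$ be the product of the simple normal analytic subgroups with finite centre, and $G_2$ the product of the others, each with its own Lie group topology. Then $G_1$ has finite centre and $G_2$ is of infinite type. The kernel of $G_1\times G_2\to G$ embeds in the centre of $G_1$, so it is finite. This completes the proof.
\end{proof}

For a simple group with infinite centre, both (i) and (ii) apply. Every class $x\in K_1(\fA)$ is therefore given by
\[
x=\sum_E\pm\,w_E(x)\,[D_E],
\]
where $w_E(x)$ is the winding number of $x$ along the line $\Phi_E$, and the signs do not depend on $x$. Also $K_*(\fA/\fJ_{\rm hol})=0$.

\begin{rem}\label{sharp}\rm
None of the discrete series used in the lines can be left out. Let $G$ be of infinite type, and suppose that a closed set $X\subset\widehat G_r$ omits $\pi(\lambda_{E,n})$ for a single regular $\lambda_{E,n}$. Then $X$ omits $\pi(\lambda)$ for all $\lambda$ in a small ball $U$ about this point. By Theorem \ref{support}, $[D_E]$ vanishes in the $K$-theory of the quotient of $\fA$ with spectrum $X$. For a simple group with $N>1$ we have $t_1<t_N$, since $\lambda(0)$ takes different values on the highest and lowest weights of $\fp^+$. So in that case any closed set which detects $D_E$ contains discrete series that are neither holomorphic nor antiholomorphic.
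\end{rem}

\section{Dirac cohomology}

In this section $G$ is simple with infinite centre. Following \cite{BNPW}, we define the Dirac cohomology at an irreducible unitary representation $\pi$ to be the kernel of the localisation of $D_E^{a,b}$. The matrix \eqref{block} is non-zero and has determinant $-x_jx_{j+1}-\Delta_n$. Solving for its kernel gives the following description.

\begin{thm}
The Dirac cohomology at $\pi$ is the direct sum of the following spaces:
\begin{enumerate}[\rm(i)]
\item the spaces $V_n^j$ for which $\Delta_n=0$ and $x_j=0$;
\item for each pair $(n,j)$ with $0\le j<N$ and $\Delta_n=-x_jx_{j+1}>0$, the space of dimension $r_j(n)$ formed by the vectors
\[
\sqrt{|x_{j+1}|}\;w-(-1)^j\sgn(x_j)\sqrt{|x_j|}\;\Delta_n^{-1/2}\,\delta w,\qquad w\in V_n^j\cap\im\delta^*.
\]
\end{enumerate}
\end{thm}

In the setting of Remark \ref{SL2} we have $x_0=m$ and $x_1=m-1$. Condition (ii) becomes $q+2m(m-1)=0$ with $0<m<1$, and the kernel is spanned by $(\sqrt{1-m},-\sqrt m)$. This recovers the parabolic arc of \cite[\S5]{BNPW}.

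We finish by assembling the local spectra.

\begin{thm}
For all $E\in\cS$, $a>0$ and $b\in\R$, the operator $D_E^{a,b}$ on square-integrable twisted spinors over $G/M$ has spectrum $\R$, and this spectrum is purely absolutely continuous. In particular the Dirac cohomology is non-zero at some point of $\widehat G_r$, but vanishes almost everywhere for the Plancherel measure.
\end{thm}

\begin{proof}
The operator in question is the localisation at the regular representation. This representation is faithful on $\fA$, so the spectrum is that of $D_E^{a,b}$ on $\cE_E$. If a real number $x$ were missing from it, the bounded perturbation $D_E^{a,b}-x$ would be invertible. Then $[D_E]=0$, contrary to Theorem \ref{flow}. For the same reason, and by the compactness argument in the proof of Theorem \ref{support}, the kernel is non-zero at some point of $\widehat G_r$.

Let $Y\subset\R$ be a Borel set of Lebesgue measure zero. It remains to show that the local spectrum misses $Y$ at almost every representation in Theorem \ref{PT}.

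Consider first a family $\Ind_P^G(\sigma\otimes e^{i\nu})$ with $P\neq G$. The spaces $V_n^j$ do not depend on $\nu$. If $V_n\ne0$, then $\Delta_n$ is a non-negative constant plus $|\nu|^2$. By Theorem \ref{local}, each of the countably many eigenvalues is a non-constant real-analytic function on each component of $\fa_P^*\setminus\{0\}$. The preimage of $Y$ under such a function has measure zero.

Now let $\pi$ be in the relative discrete series, with parameter $\lambda_\sigma$, and suppose that $V_n\ne0$. Comparing central characters, we see that $\xi=\lambda_{E,n}-\lambda_\sigma$ lies in the root lattice. By \eqref{Parth},
\[
\Delta_n=2\langle\lambda_{E,n},\xi\rangle-|\xi|^2,
\]
which for fixed $\xi$ is an affine function of $n$. So the eigenvalues on $V_n$ are the values at $n$ of functions from a fixed countable list. Each function in the list is either affine with slope $\pm a$, or is a constant plus or minus the square root of a quadratic with leading coefficient $a^2$. Hence the set of $n$ at which one of them takes a value in $Y$ has measure zero.

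The central character of $\pi$ is that of $E_n\otimes S^*$, and the map from $n$ to this character is a covering of a component of $\widehat Z$. So for almost every $\chi\in\widehat Z$, no relative discrete series representation with central character $\chi$ has an eigenvalue in $Y$. The spectral projection for $Y$ is therefore zero, as required.
\end{proof}

\end{document}
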